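\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\mR{{\mathbb R}}\def\mT{{\mathbb T}}\def\mZ{{\mathbb Z}}
\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mS{{\mathbb S}}
\def\sL{{\mathscr L}}\def\sA{{\mathscr A}}\def\sE{{\mathscr E}}
\def\cU{{\mathcal U}}\def\cT{{\mathcal T}}
\def\E{{\mathsf E}}\def\HH{{\mathsf H}}
\def\x{{\mathbf x}}\def\bX{{\mathbf X}}\def\1{{\mathbf 1}}
\def\dif{{\rm d}}\def\e{{\rm e}}\def\ii{{\rm i}}
\def\eps{\varepsilon}\def\p{\partial}
\def\<{\langle}\def\>{\rangle}
\renewcommand\div{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
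\allowdisplaybreaks

\begin{document}

\title[Supercritical SQG from $\alpha$-stable point vortices]{The critical and supercritical SQG equation as the mean-field limit of point vortices driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dissipative surface quasi-geostrophic (SQG) equation on the torus from $N$ point vortices driven by independent $\alpha$-stable processes, for every $\alpha\in(0,2]$. The interaction has no cutoff, and the noise may be cylindrical. As long as the limiting solution is smooth, the empirical measure converges in probability at the optimal rate $N^{-1/2}$, its fluctuations are Gaussian, and any $o(N)$ particles are asymptotically independent in total variation. For $\alpha<2$ we also prove strong propagation of chaos. The first three results hold for a large class of divergence-free kernels. It contains the generalized SQG kernels of size $|x|^{-1-\gamma}$ for $\gamma<1+\alpha/2$, hence the whole family $\gamma<2$ for Brownian noise. The proof is an Osgood-type $L^2$ estimate for the backward Kolmogorov equation of the particle system.
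\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear Fokker--Planck equations are expected to describe large systems of noisy particles. When the noise is a jump process and the interaction is singular, this expectation has been confirmed in few cases. This paper concerns the system
\begin{equation}\label{NPS}
\dif X^{N,i}_t=\frac1N\sum_{j\ne i}K(X^{N,i}_t-X^{N,j}_t)\,\dif t+\dif L^i_t,\qquad i=1,\dots,N,
\end{equation}
on the torus $\mT^d$, $d\ge2$. Here $K$ is divergence free and $L^1,L^2,\dots$ are independent copies of a symmetric $\alpha$-stable process with generator $\sL$. The expected limit is the McKean--Vlasov SDE
\begin{equation}\label{MV}
\dif X_t=(K*\rho_t)(X_t)\,\dif t+\dif L_t,
\end{equation}
in which the density $\rho_t$ of $X_t$ solves
\begin{equation}\label{FPE}
\p_t\rho+u\cdot\nabla\rho=\sL\rho,\qquad u:=K*\rho .
\end{equation}

\subsection{Motivation}

The main examples are the \emph{vortex kernels}
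\begin{equation}\label{vortex}
d=2,\qquad \hat K(k)=A\,\ii k^\perp|k|^{\gamma-2},\quad \hat K(0)=0,\qquad A\in\mR,\quad\gamma\in[0,2),
\end{equation}
which have size $|x|^{-1-\gamma}$ near the origin. For these kernels $\vartheta:=A(\rho-1)$ solves
\[
\p_t\vartheta+u\cdot\nabla\vartheta=\sL\vartheta,\qquad u=\nabla^\perp(-\Delta)^{\gamma/2-1}\vartheta .
\]
Every smooth solution $\vartheta$ of mean zero arises from a positive $\rho$ if $A$ is large. The case $\gamma=0$ is the fractional Navier--Stokes equation. The case $\gamma=1$ is the SQG equation \cite{CMT94}, and the other cases are the generalized SQG equations \cite{CCCGW12}.

Hao, Ren and Wu \cite{HRW24} name SQG as a model for which one wants to understand \eqref{NPS} and \eqref{MV} with $\alpha<1$. They prove propagation of chaos, without a rate, for H\"older kernels of order $\beta>1-\alpha$. The SQG kernel is not even locally integrable. Our aim is to treat it for every $\alpha$.

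\subsection{Problem statement: supercriticality}

\subsubsection{Two obstructions}

For SQG with $\alpha<1$, the noise is weaker than the drift in two ways. In the equation \eqref{FPE}, the transport term has order one and the dissipation has order $\alpha$, so there is no perturbation theory around $\sL$. In the particle system, neighbouring vortices at distance $\ell=N^{-1/2}$ turn around each other in time $\ell$, whereas the noise needs the much longer time $\ell^{\alpha}$ to separate them. The microscopic motion is thus essentially that of an infinite Hamiltonian system. At the critical value $\alpha=1$ the two times are equal.

\subsubsection{Challenges and methods}

The product measure $\pi_t=\rho_t^{\otimes N}$ solves the Fokker--Planck equation of \eqref{NPS} up to an error $W\pi_t$. To leading order, $W=\frac1N\sum_{i\ne j}v(x_i,x_j)$ with a symmetric, centered kernel $v$ of size $|x_i-x_j|^{-\gamma}$. The relative entropy method \cite{JW18} needs exponential moments of $W$, which are infinite for $\gamma>0$. The duality method of Bresch, Duerinckx and Jabin \cite{BDJ24} needs $v\in L^2$, which fails for $\gamma\ge1$.

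As in \cite{BDJ24}, we work with a bounded solution $\Phi$ of the backward Kolmogorov equation and integrate it against $\pi_t$. In place of their hierarchy of dual cumulants, we estimate the single number $m(t)=\int|\Phi_t|^2\dif\pi_t$. Two facts close the estimate.
\begin{itemize}
\item The Dirichlet form of the noise absorbs $\alpha/2$ derivatives of $v$, so it is enough that $v\in H^{-\sigma}$ for some $\sigma<\alpha/2$. No derivative of the drift has to be controlled.
\item What is left is a quadratic function of the fluctuations. It has exponential tails apart from a piece of small $L^1$ norm, and that piece is harmless because $\Phi$ is bounded.
\end{itemize}
Together they give $-m'\lesssim m\log(\e+1/m)+N^{-c}$, and Osgood's argument applies. The cancellation in $v$ is the one used in \cite{JW18}. The use of the Dirichlet form is in the spirit of Kipnis and Varadhan \cite{KV86}. Exponential tails of a divergence were used by Cruzeiro \cite{Cr83} to prove quasi-invariance on Wiener space.

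\subsection{Related works and our contributions}

\subsubsection{Stable noise}

For H\"older kernels, see \cite{HRW24,Ha25} and the references there. Singular McKean--Vlasov equations with $\alpha>1$ are solved in \cite{HRZ23}. Without cutoff, Salem \cite{Sa19} proved propagation of chaos in the plane for $\alpha\in(1,2)$ and attractive kernels of size $|x|^{-a}$, $a<\alpha-1$. Olivera and Simon \cite{OS24} obtained the subcritical SQG equation from a moderately interacting system, in which the kernel is mollified.

\medskip\noindent
{\bf Contribution:} We derive SQG from the unregularized vortex system for all $\alpha\in(0,2]$. To our knowledge, no derivation of the critical or supercritical dissipative equation from stochastic point vortices was available.

\subsubsection{Brownian noise and no noise}

For the Biot--Savart kernel with Brownian noise, propagation of chaos is proved in \cite{Os86,FHM14,JW18}, and Gaussian fluctuations in \cite{WZZ23}. The method of \cite{BDJ24} reaches $\gamma<1$, with or without Brownian noise. Without noise, Serfaty's modulated energy \cite{Se20} treats all $\gamma<2$; see also \cite{NS26}. With additive Brownian noise, the modulated energy covers sub-Coulomb kernels \cite{RS23}. The modulated free energy \cite{BJW23,CRS25} reaches more singular kernels, but only for gradient flows.

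For isotropic noise and $\gamma\le2-\alpha$, one may expect the modulated energy to give convergence, because the potential is then $\alpha$-superharmonic. For $\alpha=2$, one may expect the compactness method of \cite{FHM14} to do so. We know of no reference for either statement.

\medskip\noindent
{\bf Contribution:} We obtain the optimal rate and the fluctuations for $\gamma<1+\alpha/2$, which for Brownian noise is the whole range $\gamma<2$. These results use neither a conserved energy nor isotropy of the noise. For divergence-free kernels on the torus and smooth positive densities, the condition $\beta>1-\alpha$ of \cite{HRW24} is not needed at all.

\subsection{Main results}

If $\alpha=2$, we take $\sL=\Delta$. If $\alpha\in(0,2)$, the L\'evy measure $\nu$ of $L$ is symmetric and $\alpha$-stable, and its spherical measure $\Sigma$ satisfies

\medskip\noindent
{\bf (ND)} $\int_{\mS^{d-1}}|\theta\cdot\theta_0|\,\Sigma(\dif\theta)>0$ for all $\theta_0\in\mS^{d-1}$.

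\medskip\noindent
This includes the isotropic and the cylindrical process. The kernel $K$ is an $\mR^d$-valued distribution on $\mT^d$, and we assume

\medskip\noindent
{\bf (H)} $\div K=0$, and for some $\sigma\in[0,\alpha/2)$,
\[
\|K\|_{(\sigma)}^2:=\sum_{k\in\mZ^d}\<k\>^{-2\sigma}\Big(\<k\>^{-2}|\hat K(k)|^2+\sum_{n\in\mZ^d,\,|n|\le1}|\hat K(k+n)+\hat K(-k)|^2\Big)<\infty .
\]
In words, the even part of $K$ lies in $H^{-\sigma}$, and the odd part may be one order more singular at the origin. Every divergence-free $K\in H^{-\sigma}$ satisfies {\bf (H)}, in particular every bounded one. For a vortex kernel, the summand is of order $|k|^{2\gamma-4-2\sigma}$. So {\bf (H)} holds exactly when
\[
\gamma<1+\alpha/2 .
\]
For SQG this is true for every $\alpha>0$.

Fix an even, smooth, compactly supported probability density, and let $K^\eps$ be the corresponding mollification of $K$ at scale $\eps$. We write $\bX^\eps=(X^{N,i,\eps})_{i\le N}$ for the solution of \eqref{NPS} with kernel $K^\eps$. The initial positions are always independent of the noise.

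\subsubsection{Well-posedness}

\begin{theorem}[The vortex system]\label{thm:well}
Let $K$ be a vortex kernel, $\alpha\in(0,2]$ and $N\ge2$. If the initial configuration has a bounded density, then \eqref{NPS} has a unique global strong solution $\bX^0$ without collisions. Almost surely, $\bX^\eps\to\bX^0$ locally uniformly in time as $\eps\to0$.
\end{theorem}

\subsubsection{Mean-field limit}

The remaining results are stated in the following setting.

\medskip\noindent
{\bf (S)} Condition {\bf (H)} holds. The function $\rho$ is a smooth solution of \eqref{FPE} on $[0,T]$, and $\rho_0$ is a positive probability density. The initial positions are i.i.d.\ with law $\rho_0$. Finally $\bX=\bX^\eps$, where either $0<\eps\le N^{-1/2}$, or $\eps=0$ and $K$ is a vortex kernel.

\medskip\noindent
We write $X^i$ for the particles, $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$ and $\xi^N_t=\sqrt N(\mu^N_t-\rho_t)$.

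\begin{theorem}[Propagation of chaos]\label{thm:PC}
Assume {\bf (S)} and fix $s>d/2$. There are $C,c>0$, independent of $N$ and $\eps$, such that the following hold for all $t\in[0,T]$.
\begin{enumerate}[\bf i)]
\item For every Borel set $E\subset(\mT^d)^N$,
\[
\mP(\bX_t\in E)\le C\big(\rho_t^{\otimes N}(E)+N^{-1}\big)^{c}.
\]
\item For every $\lambda>0$,
\[
\mP\big(\|\mu^N_t-\rho_t\|_{H^{-s}}>\lambda N^{-1/2}\big)\le C\e^{-c\lambda^2}+CN^{-c}.
\]
\item For every $k\le N$,
\[
\big\|\mP\circ(X^1_t,\dots,X^k_t)^{-1}-\rho_t^{\otimes k}\big\|_{\rm var}\le C\sqrt{k/N}+CN^{-c}.
\]
\end{enumerate}
If $\rho$ is global and $\sup_{t\ge0}\|\rho_t\|_{C^m}<\infty$ for every $m$, then $C$ and $c$ do not depend on $T$.
\end{theorem}

To describe the fluctuations, let $\|D\varphi(x)\|^2:=\frac12\sL(\varphi^2)(x)-\varphi(x)\sL\varphi(x)$ for real $\varphi$. Consider the adjoint of the linearization of \eqref{FPE},
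\begin{equation}\label{lin}
\p_r\varphi+\sL\varphi+u\cdot\nabla\varphi+\cT_r\varphi=0,\qquad
\cT_r\varphi(x'):=\int K(x-x')\cdot\nabla\varphi(x)\rho_r(x)\,\dif x .
\end{equation}
By Lemma \ref{lem:lin}, it has a unique smooth solution $P_{r,t}\varphi$, $r\le t$, for every smooth terminal value $\varphi$ at time $t$.

\begin{theorem}[Gaussian fluctuations]\label{thm:CLT}
Assume {\bf (S)}. Let $0<t_1<\dots<t_n\le T$, let $\varphi^1,\dots,\varphi^n$ be smooth real functions, and put
\[
\varphi_r:=\sum_{l:\,t_l>r}P_{r,t_l}\varphi^l,\qquad
\mathsf V:={\rm Var}_{\rho_0}(\varphi_0)+2\int_0^T\<\rho_r,\|D\varphi_r\|^2\>\,\dif r .
\]
There are $C,c>0$, independent of $N$ and $\eps$, such that
\[
\Big|\mE\exp\Big(\ii\sum_{l}\<\xi^N_{t_l},\varphi^l\>\Big)-\e^{-\mathsf V/2}\Big|\le CN^{-c}.
\]
\end{theorem}

Thus $\xi^N$ converges, in finite-dimensional distributions, to the Gaussian solution of the linearized equation. In particular, the scale $N^{-1/2}$ in Theorem \ref{thm:PC} cannot be improved.

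\begin{theorem}[Strong propagation of chaos]\label{thm:SPC}
Assume {\bf (S)} with $\alpha\in(0,2)$, a vortex kernel with $\gamma\in[0,1]$, and $\eps=0$. Let $\bar X^i$ solve \eqref{MV} with noise $L^i$ and $\bar X^i_0=X^i_0$. There are $C,c>0$ such that
\[
\sup_{i\le N}\sup_{t\le T}\mE\,{\rm dist}(X^i_t,\bar X^i_t)\le CN^{-c}.
\]
\end{theorem}

\begin{remark}
For vortex kernels, smooth solutions of \eqref{FPE} exist locally in time by the energy method \cite{CCCGW12}, in which $\sL$ only adds a term of good sign. For SQG with isotropic noise and $\alpha\ge1$ they are global \cite{CW99,KNV07,CV10}. For $\alpha=1$, the uniform Lipschitz bound of \cite{KNV07} and the usual energy estimate bound all derivatives uniformly in time. So for the critical SQG equation, Theorem \ref{thm:PC} holds uniformly in $t\ge0$.
\end{remark}

\begin{remark}
We do not treat $\gamma\ge1+\alpha/2$, and we do not claim that this threshold is sharp. The exponents $c$ are not optimized. We work on the torus because the proof uses a positive lower bound on $\rho$.
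\end{remark}

\subsection*{Structure of the paper}

Section \ref{S2} collects facts on the noise and on symmetrized kernels. Section \ref{S3} contains the key estimate for the backward equation. Theorem \ref{thm:well} is proved in Section \ref{S4}, and the other theorems in Section \ref{S5}.

\subsection*{Conventions and notations}

We take $\mT^d=(\mR/2\pi\mZ)^d$ with normalized Lebesgue measure, and $|x|$ is the distance to $0$. We write $e_k(x)=\e^{\ii k\cdot x}$, $\hat f(k)=\int fe_{-k}$ and $\<k\>=(1+|k|^2)^{1/2}$. A configuration is $\x=(x_1,\dots,x_N)$, and a subscript $i$ on an operator means that it acts on $x_i$. We put
\[
m_0:=2d+6,\qquad a_t:=\|\nabla\rho_t\|_{C^{m_0}},\qquad c_0:=\frac{\alpha-2\sigma}{2d}\le\frac12,\qquad \omega(y):=y\log(\e+1/y).
\]
The function $\omega$ is increasing and $\omega(y)\ge y$. Since $\div u=0$, the maximum principle gives $\min\rho_0\le\rho_t\le\max\rho_0$.

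The notation $A\lesssim B$ means $A\le CB$. Outside Section \ref{S4}, constants never depend on $N$ or $\eps$. Random variables $Y_N$ are called \emph{negligible} if $\mP(|Y_N|>N^{-c})\le CN^{-c}$ for some $C,c>0$.

\section{Preliminary}\label{S2}

\subsection{The Dirichlet form of the noise}

We have $\sL e_k=-\psi(k)e_k$, and $\psi(k)\asymp|k|^\alpha$ by {\bf (ND)}. For $\alpha<2$, let $\HH=L^2(\nu/2)$ and let $D\varphi(x)\in\HH$ be the function $z\mapsto\varphi(x+z)-\varphi(x)$. For $\alpha=2$, let $\HH=\mR^d$ and $D=\nabla$. For complex functions we extend $\<\cdot,\cdot\>_\HH$ bilinearly. In both cases $De_k=e_k\,d_k$, where $d_k$ is a constant vector with $\|d_k\|^2=\psi(k)$.

For smooth real $w$ and smooth complex $\varphi$,
\begin{gather}
\sL|\varphi|^2-2\Re(\bar\varphi\sL\varphi)=2\|D\varphi\|^2,\qquad
\int(-\sL w)\varphi\,\dif x=\int\<Dw,D\varphi\>_\HH\,\dif x,\label{cdc}\\
\int\<Dw,D|\varphi|^2\>_\HH\,\dif x=2\Re\int\bar\varphi\,\<Dw,D\varphi\>_\HH\,\dif x.\label{leib}
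\end{gather}
The identities \eqref{cdc} are standard, and \eqref{leib} is the chain rule if $\alpha=2$. For $\alpha<2$, write $|a|^2-|b|^2=\Re[(\bar a+\bar b)(a-b)]$ with $a=\varphi(x+z)$ and $b=\varphi(x)$. The map $(x,z)\mapsto(x+z,-z)$ preserves $\dif x\,\nu(\dif z)$ and the product $Dw\,D\varphi$, and it exchanges $a$ and $b$. This gives \eqref{leib}.

\subsection{Symmetrized kernels}

For $Q(x,x')=\sum_{k,l}\hat Q(k,l)e_k(x)e_l(x')$, define
\[
\tn Q:=\sum_{n\in\mZ^d}\Big(\sum_{k\in\mZ^d}\<k\>^{-2\sigma}|\hat Q(k,n-k)|^2\Big)^{1/2}.
\]
The $n$-th term measures the part of $Q$ that is $e_n(x')$ times a function of $x-x'$. Peetre's inequality $\<k\>^{-\sigma}\lesssim\<m\>^\sigma\<k+m\>^{-\sigma}$ and $\sigma<1$ give
\begin{equation}\label{mult}
\tn{\varphi(x)Q}\lesssim\|\varphi\|_{C^{d+2}}\tn Q,\qquad \tn{\varphi(x)}+\tn{\varphi(x')}\lesssim\|\varphi\|_{C^{d+2}}.
\end{equation}

\begin{lemma}\label{lem:sym}
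Assume {\bf (H)}. For $\eps\in[0,1]$, with $K^0=K$, and a smooth vector field $F$, let
\[
U_F(x,x'):=K^\eps(x-x')\cdot F(x)+K^\eps(x'-x)\cdot F(x').
\]
Then $\tn{U_F}\lesssim\|F\|_{C^{m_0}}$. Moreover $|\hat K(k)|\lesssim\<k\>^{1+\sigma}$, and for smooth $\varphi$,
\begin{equation}\label{conv}
\|K^\eps*\varphi\|_{C^{d+2}}\lesssim\|\varphi\|_{C^{m_0}},\qquad\|(K^\eps-K)*\varphi\|_\infty\lesssim\eps^2\|\varphi\|_{C^{m_0}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat K^\eps(k)=\eta(\eps k)\hat K(k)$ for an even Schwartz function $\eta$ with $\eta(0)=1$. The bound on $\hat K$ is part of {\bf (H)}. It gives \eqref{conv}, because $|1-\eta(\eps k)|\lesssim\eps^2|k|^2$.

For $|n|\le1$ we have $|\eta(\eps(k+n))-\eta(-\eps k)|\lesssim\<k\>^{-1}$. Hence $\|K^\eps\|_{(\sigma)}\lesssim\|K\|_{(\sigma)}$. Put $\Delta_n(k):=\hat K^\eps(k+n)+\hat K^\eps(-k)$. For a unit lattice vector $e$, the difference $\Delta_e-\Delta_0$ is the increment of $\hat K^\eps$ in the direction $e$. So $\Delta_n-\Delta_0$ is a sum of at most $d|n|$ such increments, translated by vectors of length at most $|n|$. By Peetre's inequality,
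\[
\Big(\sum_k\<k\>^{-2\sigma}|\Delta_n(k)|^2\Big)^{1/2}\lesssim\<n\>^2 .
\]
Since $\hat U_F(k,n-k)=\hat F(n)\cdot\Delta_{-n}(k)$, we obtain $\tn{U_F}\lesssim\sum_n\<n\>^2|\hat F(n)|\lesssim\|F\|_{C^{m_0}}$.
\end{proof}

\subsection{Concentration in Hilbert spaces}

Let $Y_1,\dots,Y_n$ be independent centered random vectors in a separable Hilbert space, with $\|Y_j\|\le b$ and $\sum_j\mE\|Y_j\|^2\le v$. The inequalities of Bernstein and Hoeffding hold in this setting \cite[Section 3]{Pi94}:
\begin{equation}\label{bern}
\mP\Big(\Big\|\sum_jY_j\Big\|\ge y\Big)\le2\min\Big\{\exp\Big(-\frac{y^2}{2v+2by/3}\Big),\ \exp\Big(-\frac{y^2}{2nb^2}\Big)\Big\}.
\end{equation}

\section{Stability of the backward Kolmogorov equation}\label{S3}

In this section we assume {\bf (S)} with $\eps>0$. The generator of $\bX$ is
\[
\sA=\sum_i\sL_i+\sum_iB_i\cdot\nabla_i,\qquad B_i(\x):=\frac1N\sum_{j\ne i}K^\eps(x_i-x_j).
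\]
Let $\E_t$ denote integration against $\pi_t:=\rho_t^{\otimes N}$, and put
\[
\sE_t(\Phi):=\sum_i\E_t\|D_i\Phi\|^2 .
\]
Apart from Corollary \ref{cor:add}, the constants in this section depend on $\rho$ and $T$ only through $\min\rho_0$, $\sup_{t\le T}a_t$ and $\int_0^Ta_t\,\dif t$. The following estimate is the core of the paper.

\begin{theorem}[Stability estimate]\label{thm:key}
There are $C>0$ and $\theta\in(0,1]$ with the following property. Let $t\le T$ and $\delta\in[0,1]$. Let $\Phi$ be a complex function on $[0,t]\times(\mT^d)^N$ that is smooth in space, continuous and piecewise $C^1$ in time, and satisfies $|\Phi|\le2$. Suppose that for almost every $r$,
\begin{equation}\label{res}
\Re\E_r\big[\bar\Phi_r(\p_r+\sA)\Phi_r\big]\ge-\delta\big(1+\sE_r(\Phi_r)^{1/2}\big).
\end{equation}
Then
\[
\E_0|\Phi_0|^2\le C\big(\E_t|\Phi_t|^2+t\delta+N^{-c_0}\big)^\theta .
\]
\end{theorem}

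The proof needs a bound on two-body sums. Fix a time and drop it from the notation. Put $u^\eps=K^\eps*\rho$. For a smooth real vector field $F$, define
\begin{align*}
q_F(x')&:=\int\big(K^\eps(x-x')-u^\eps(x)\big)\cdot F(x)\rho(x)\,\dif x,\\
v_F(x,x')&:=\big(K^\eps(x-x')-u^\eps(x)\big)\cdot F(x)-q_F(x'),\qquad
\cU_F(\x):=\frac1N\sum_{i\ne j}v_F(x_i,x_j).
\end{align*}
The kernel $v_F$ has zero mean under $\rho$ in each variable. With $\tilde u:=(1-\frac1N)u^\eps-u$, we have
\begin{equation}\label{dec}
\sum_i\big(B_i-u(x_i)\big)\cdot F(x_i)=\cU_F+\Big(1-\frac1N\Big)\sum_iq_F(x_i)+\sum_i(\tilde u\cdot F)(x_i).
\end{equation}
By \eqref{conv} and $\eps^2\le1/N$, we have $\|\tilde u\|_\infty\lesssim1/N$.

\begin{lemma}\label{lem:U}
Let $\|F\|_{C^{m_0}}\le1$. For all smooth complex functions $G$ and $\Phi$ on $(\mT^d)^N$ with $|\Phi|\le2$,
\begin{align}
|\E[\cU_FG]|&\lesssim\sE(G)^{1/2},\label{U1}\\
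\big|\E[\cU_F|\Phi|^2]\big|&\lesssim\big(\omega(\E|\Phi|^2)+N^{-c_0}\big)^{1/2}\sE(\Phi)^{1/2}.\label{U2}
\end{align}
\end{lemma}

\begin{proof}
{\bf (Step 1) Integration by parts.} Let
\[
Q(x,x'):=\tfrac12\rho(x)\big(v_F(x,x')+v_F(x',x)\big),\qquad\text{so that}\qquad
\cU_F=\frac1N\sum_{i\ne j}\frac{Q(x_i,x_j)}{\rho(x_i)}.
\]
The bracket in the definition of $Q$ equals $U_F(x,x')-f(x)-f(x')$, where $f=u^\eps\cdot F+q_F$. Lemma \ref{lem:sym} and \eqref{mult} give $\tn Q\lesssim1$.

Since $\int Q(x,x')\,\dif x=0$, we can define $w$ by $\hat w(0,l)=0$ and $\hat w(k,l)=\hat Q(k,l)/\psi(k)$ for $k\ne0$. Then $-\sL_xw=Q$. Put
\begin{equation}\label{kappa}
\kappa(x,x'):=D_xw(x,x')=\sum_ne_n(x')\sum_{k\ne0}\frac{\hat Q(k,n-k)}{\psi(k)}\,e_k(x-x')\,d_k\in\HH,
\end{equation}
and
\[
S_i:=\frac1{\sqrt N}\sum_{j\ne i}\kappa(x_i,x_j),\qquad\Gamma:=\frac1N\sum_i\|S_i\|^2 .
\]
We apply \eqref{cdc} and \eqref{leib} in the variable $x_i$, the other variables being fixed. This gives
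\begin{align*}
\E[\cU_FG]&=\frac1{\sqrt N}\sum_i\E\Big[\frac{\<S_i,D_iG\>_\HH}{\rho(x_i)}\Big],&
\E[\cU_F|\Phi|^2]&=\frac2{\sqrt N}\sum_i\Re\E\Big[\frac{\bar\Phi\,\<S_i,D_i\Phi\>_\HH}{\rho(x_i)}\Big].
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{U1} and \eqref{U2} both follow once we show that
\begin{equation}\label{tail}
\E[\Gamma g]\lesssim\omega(\E g)+N^{-c_0}\qquad\text{for all measurable }0\le g\le4 .
\end{equation}

\medskip\noindent
{\bf (Step 2) Proof of \eqref{tail}.} Let $\Lambda=N^{1/(2d)}$. Split $\kappa=\kappa^\flat+\kappa^\sharp$ according to whether $|k|\le\Lambda$ or $|k|>\Lambda$ in \eqref{kappa}, and split $S_i=S_i^\flat+S_i^\sharp$ in the same way.

Both parts of $\kappa$ arise from $Q$ through Fourier multipliers in $x$. Since $\int Q(x,x')\rho(x')\,\dif x'=0$, both have zero mean under $\rho(x')\dif x'$ for each $x$. So, given $x_i$, the vectors $S_i^\flat$ and $S_i^\sharp$ are sums of independent centered terms.

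For each $n$ in \eqref{kappa}, use Parseval's identity in $x'$ and $\psi(k)\asymp|k|^\alpha$, and then sum over $n$. This yields
\[
\sup_x\|\kappa^\flat(x,\cdot)\|_{L^2(\mT^d;\HH)}\lesssim1,\qquad
\sup_x\|\kappa^\sharp(x,\cdot)\|_{L^2(\mT^d;\HH)}\lesssim\Lambda^{\sigma-\alpha/2}.
\]
The Cauchy--Schwarz inequality in $k$ also gives $\sup_{x,x'}\|\kappa^\flat(x,x')\|\lesssim\Lambda^{d/2}=N^{1/4}$. Consequently,
\[
\E\|S_i^\sharp\|^2\lesssim\Lambda^{2\sigma-\alpha}=N^{-c_0},
\qquad
\pi\big(\|S^\flat_i\|\ge y\big)\le2\exp\Big(-\frac{cy^2}{1+N^{-1/4}y}\Big),
\]
where the second bound is \eqref{bern}, applied conditionally on $x_i$.

Integrating this tail, we find $c'>0$ such that $\E(\|S_i^\flat\|^2-\lambda)_+\lesssim\e^{-c'\lambda}+\e^{-c'\sqrt N}$ for all $\lambda\ge0$. Hence
\[
\E[\|S_i\|^2g]\le2\lambda\,\E g+8\,\E(\|S_i^\flat\|^2-\lambda)_++8\,\E\|S_i^\sharp\|^2
\lesssim\lambda\,\E g+\e^{-c'\lambda}+N^{-c_0}.
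\]
We may assume $\E g>0$. Choosing $c'\lambda=\log(\e+1/\E g)$ and averaging over $i$ proves \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may assume $t\delta\le1$. For a smooth function $G$, equation \eqref{FPE} gives
\[
\frac{\dif}{\dif r}\E_rG_r=\E_r\Big[\Big(\p_r+\sum_i\sL_i+\sum_iu_r(x_i)\cdot\nabla_i\Big)G_r\Big].
\]
Both $B_i$ and $u_r(x_i)$ are divergence free in $x_i$. An integration by parts therefore shows that
\[
\frac{\dif}{\dif r}\E_rG_r=\E_r[(\p_r+\sA)G_r]+\E_r[W_rG_r],\qquad
W_r:=\sum_i\big(B_i-u_r(x_i)\big)\cdot\nabla\log\rho_r(x_i).
\]

We use \eqref{dec} with $F=\nabla\log\rho_r$, for which $\|F\|_{C^{m_0}}\lesssim a_r$. Since $K^\eps$, $u^\eps$ and $\tilde u$ are divergence free, $q_F=0$ and $\int\tilde u\cdot F\rho_r=0$. The last sum in \eqref{dec} thus has independent centered terms of size $O(a_r/N)$. Hence $\E_r|W_r-\cU_F|\lesssim a_rN^{-1/2}$.

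Take $G=|\Phi|^2$, and write $m(r)=\E_r|\Phi_r|^2$ and $\sE=\sE_r(\Phi_r)$. By \eqref{cdc}, \eqref{res} and \eqref{U2},
\begin{align*}
-m'&\le-2\sE+2\delta(1+\sE^{1/2})+Ca_r\big(\omega(m)+N^{-c_0}\big)^{1/2}\sE^{1/2}+Ca_rN^{-1/2}\\
&\le C_1a_r\big(\omega(m)+N^{-c_0}\big)+3\delta .
\end{align*}
In the last step we used Young's inequality, $a_r^2\lesssim a_r$ and $c_0\le1/2$.

Put $y(r)=m(r)+N^{-c_0}+3\delta r$. Then $0<y\le8$, so $\omega(y)\le y\log(25/y)$, and
\[
-y'\le2C_1a_r\,y\log(25/y).
\]
Thus $z=\log(25/y)$ satisfies $z'\le2C_1a_rz$. It follows that $z(0)\ge\theta z(t)$ with
\[
\theta:=\exp\Big(-2C_1\int_0^Ta_r\,\dif r\Big).
\]
This says $y(0)\le25\,(y(t)/25)^\theta$, which proves the theorem.
\end{proof}

We now draw two consequences. Since the drift is smooth and the noise is additive, the backward Kolmogorov and Feynman--Kac equations with smooth data have solutions that are smooth in space.

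\begin{corollary}[Events]\label{cor:ev}
For every $t\le T$ and every Borel set $E$,
\[
\mP(\bX_t\in E)\le C\big(\pi_t(E)+N^{-c_0}\big)^{\theta/2}.
\]
\end{corollary}

\begin{proof}
Let $\Phi_t$ be smooth with $0\le\Phi_t\le1$, and put $\Phi_r(\x)=\mE[\Phi_t(\bX_t)\mid\bX_r=\x]$. Then $(\p_r+\sA)\Phi=0$ and $0\le\Phi\le1$. Theorem \ref{thm:key} with $\delta=0$ gives
\[
\mE\Phi_t(\bX_t)=\E_0\Phi_0\le(\E_0\Phi_0^2)^{1/2}\le C\big(\E_t\Phi_t+N^{-c_0}\big)^{\theta/2}.
\]
Monotone approximation gives the claim for open sets. Outer regularity of $\pi_t$ extends it to Borel sets.
\end{proof}

\begin{corollary}[Time integrals]\label{cor:add}
Let $b$ be a real function on $[0,T]\times(\mT^d)^N$ that is continuous up to finitely many jumps in time. Suppose that for some $c_1>0$, all $r\le T$ and all smooth complex $G$,
\begin{equation}\label{dual}
|\E_r[b_rG]|\lesssim N^{-c_1}\big(\|G\|_\infty+\sE_r(G)^{1/2}\big).
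\end{equation}
Then $\int_0^tb_r(\bX_r)\,\dif r$ is negligible, uniformly in $t\le T$. The same holds if $b$ is nonnegative and lower semicontinuous with $\E_rb_r\lesssim N^{-c_1}$.
\end{corollary}

\begin{proof}
By uniform approximation we may assume that $b$ is smooth in space. For $|\tau|\le\tau_0:=N^{c_1/2}$, put
\[
\Phi_r(\x):=\mE\Big[\exp\Big(\ii\tau\int_r^tb_{r'}(\bX_{r'})\,\dif r'\Big)\,\Big|\,\bX_r=\x\Big]-1 .
\]
Then $|\Phi|\le2$, $\Phi_t=0$ and $(\p_r+\sA)\Phi=-\ii\tau b(\Phi+1)$. Since $b$ is real,
\[
\Re\big[\bar\Phi(\p_r+\sA)\Phi\big]=\Re[-\ii\tau b\bar\Phi].
\]
So \eqref{res} holds with $\delta\lesssim N^{-c_1/2}$. Writing $Y$ for the time integral, Theorem \ref{thm:key} gives
\[
|\mE\e^{\ii\tau Y}-1|=|\E_0\Phi_0|\lesssim N^{-c}\qquad\text{for }|\tau|\le\tau_0 .
\]
The first claim now follows from the inequality
\[
\mP(|Y|>2/\tau_0)\le\tau_0^{-1}\int_{-\tau_0}^{\tau_0}(1-\mE\e^{\ii\tau Y})\,\dif\tau .
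\]
For the second claim, approximate $b$ from below by nonnegative continuous functions. These satisfy \eqref{dual} with the same constant.
\end{proof}

\section{Well-posedness of the vortex system}\label{S4}

A vortex kernel has the form $K=A\nabla^\perp g$, where $g$ is even and smooth away from $0$. After adding a constant, we have $g\ge2$. Near the origin, $g\asymp|x|^{-\gamma}$ if $\gamma>0$ and $g\asymp\log(1/|x|)$ if $\gamma=0$, and $|\nabla^mg|\lesssim|x|^{-\gamma-m}$ for $m\ge1$. These facts follow from Poisson summation. The energy
\[
H(\x):=\sum_{i<j}g(x_i-x_j)
\]
satisfies $\sum_iB_i\cdot\nabla_iH=0$, because $B_i=\frac AN\nabla_i^\perp H$. In this section $N$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem \ref{thm:well}]
The process $X^i-L^i$ solves an ODE that is locally Lipschitz away from collisions. So there is a unique strong solution as long as $H$ stays bounded. We must show that $\sup_{t\le T}H(\bX_t)<\infty$ almost surely. Since the initial density is bounded, we may assume that $\bX_0$ is uniformly distributed.

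Let $\Theta:\mR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For large $\lambda$, put $F_\lambda=\Theta(\log H/\log\lambda)$. This function is smooth, and
\[
|\nabla F_\lambda|\lesssim\frac1{\log\lambda}\sum_{i<j}\Big(\frac{|\nabla g|}{g}\1_{\{g\le\lambda\}}\Big)(x_i-x_j).
\]
Since $\int_{\{g\le\lambda\}}|\nabla g|^2g^{-2}\lesssim\log\lambda$, we get $\|F_\lambda\|_{H^1}\to0$ as $\lambda\to\infty$.

Choose a smooth even function $g_\lambda$ that equals $g$ on $\{g\le2\lambda\}$ and is at least $2\lambda$ elsewhere. Let $\mathbf Y$ solve \eqref{NPS} with kernel $A\nabla^\perp g_\lambda$. Replacing $g$ by $g_\lambda$ does not change $F_\lambda$, so the drift of $\mathbf Y$ annihilates $F_\lambda$. The process $\mathbf Y$ is stationary, and its time reversal is a process of the same kind with the opposite drift.

We use the forward--backward decomposition of Lyons and Zheng \cite{LZ88}. Let $M$ and $\hat M$ be the Dynkin martingales of $F_\lambda$ for $\mathbf Y$ and for its reversal at time $T$. Both processes act on $F_\lambda$ through $\sum_i\sL_i$. Hence, almost surely for each $t$,
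\[
2\big(F_\lambda(\mathbf Y_t)-F_\lambda(\mathbf Y_0)\big)=M_t-(\hat M_T-\hat M_{T-t}).
\]
Both martingales have second moment $2T\sum_i\int\|D_iF_\lambda\|^2\lesssim\|F_\lambda\|_{H^1}^2$ at time $T$. Doob's inequality and right continuity give
\[
\mP\Big(\sup_{t\le T}F_\lambda(\mathbf Y_t)=1\Big)\lesssim\|F_\lambda\|_{H^1}^2\to0 .
\]
Outside this event, $H(\mathbf Y_t)<\lambda$ on $[0,T]$, so $\mathbf Y$ solves \eqref{NPS}. This proves global existence.

Finally, $K^\eps\to K$ uniformly on compact subsets of $\mT^2\setminus\{0\}$, and the particles of $\bX^0$ stay a positive distance apart on $[0,T]$. Gronwall's inequality, applied path by path, gives $\bX^\eps\to\bX^0$.
\end{proof}

By this convergence, Corollary \ref{cor:ev} also holds for $\eps=0$, first for open sets and then for Borel sets. So does Corollary \ref{cor:add}, since its hypothesis does not involve the dynamics.

\section{Propagation of chaos}\label{S5}

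\subsection{Weak propagation of chaos}

\begin{proof}[Proof of Theorem \ref{thm:PC}]
Part {\bf i)} is Corollary \ref{cor:ev}, after decreasing the exponent.

Under $\pi_t$, the measure $\mu^N_t-\rho_t$ is an average of $N$ independent, centered and uniformly bounded vectors of $H^{-s}$. So {\bf ii)} follows from {\bf i)} and the second bound in \eqref{bern}.

For {\bf iii)} we may assume that $N$ is large. The dynamics with $\eps>0$ preserves Lebesgue measure, so the law $P$ of $\bX_t$ has a density bounded by $(\max\rho_0)^N$. This bound passes to $\eps=0$. Let $f=\dif P/\dif\pi_t$, which is a symmetric function. Since $\pi_t(f>R)\le1/R$, part {\bf i)} gives
\[
P(f>R)\lesssim R^{-c},\qquad1\le R\le N .
\]
Let $P'$ be $P$ conditioned on $\{f\le N\}$. Then $P'$ is exchangeable and $\|P-P'\|_{\rm var}\lesssim N^{-c}$. Its relative entropy satisfies
\[
{\rm Ent}(P'\,|\,\pi_t)\le\log2+2\int_1^NP(f>R)\frac{\dif R}R\lesssim1 .
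\]
Relative entropy with respect to a product measure is superadditive. So the $k$-particle marginal of $P'$ has entropy at most $C/\lfloor N/k\rfloor$ with respect to $\rho_t^{\otimes k}$. Pinsker's inequality now gives {\bf iii)}.

For the last assertion, the energy identity and $\psi(k)\gtrsim1$ for $k\ne0$ show that $\|\rho_t-1\|_2$ decays exponentially. Interpolation with the uniform $C^m$ bounds shows that $a_t$ decays exponentially too. Hence the constants of Corollary \ref{cor:ev} are independent of $T$.
\end{proof}

\subsection{Gaussian fluctuations}

\begin{lemma}\label{lem:lin}
For every $t\le T$ and every smooth terminal value at time $t$, equation \eqref{lin} has a unique smooth solution on $[0,t]$.
\end{lemma}

\begin{proof}
Since $\div K=0$, we have $\cT_r\varphi=-\check K*(\varphi\nabla\rho_r)$, where $\check K(x)=K(-x)$. For real $\varphi$, Lemma \ref{lem:sym} with $\eps=0$ gives
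\[
|\<\varphi,\cT_r\varphi\>|=\frac12\Big|\iint U_{\nabla\rho_r}(x,x')\varphi(x)\varphi(x')\,\dif x\,\dif x'\Big|
\le\tn{U_{\nabla\rho_r}}\,\|\varphi\|_{H^\sigma}\|\varphi\|_2 .
\]
Convolution with $\check K$ maps $H^1$ to $H^{-\sigma}$. So the commutator of $\cT_r$ with a derivative of order $m$ maps $H^m$ to $H^{-\sigma}$. With the usual estimate for the transport term, we obtain for every integer $m\ge0$
\[
-\frac{\dif}{\dif r}\|\varphi\|_{H^m}^2\le-c\|\varphi\|^2_{H^{m+\alpha/2}}+C\|\varphi\|_{H^{m+\sigma}}\|\varphi\|_{H^m}\le C'\|\varphi\|_{H^m}^2 .
\]
The same estimates hold for the Fourier--Galerkin approximations, which gives existence. The case $m=0$ gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
By Theorem \ref{thm:well}, it suffices to prove the bound uniformly in $\eps>0$. Put
\[
Y_r(\x)=N^{-1/2}\sum_i\big(\varphi_r(x_i)-\<\rho_r,\varphi_r\>\big).
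\]
Away from the times $t_l$, equations \eqref{FPE} and \eqref{lin} give
\[
\sqrt N(\p_r+\sA)Y_r=\sum_i\big(B_i-u(x_i)\big)\cdot\nabla\varphi_r(x_i)-\sum_i\big(\cT_r\varphi_r(x_i)-\<\rho_r,\cT_r\varphi_r\>\big).
\]
By \eqref{conv}, $q_{\nabla\varphi_r}=\cT_r\varphi_r-\<\rho_r,\cT_r\varphi_r\>+O(1/N)$. Hence \eqref{dec} yields, uniformly in $\x$,
\[
(\p_r+\sA)Y_r=N^{-1/2}\,\cU_{\nabla\varphi_r}+O(N^{-1/2}).
\]
By \eqref{U1} and Corollary \ref{cor:add}, the time integral of the right side along $\bX$ is negligible. It\^o's formula between the times $t_l$ therefore gives
\begin{equation}\label{mart}
\sum_l\<\xi^N_{t_l},\varphi^l\>=\<\xi^N_0,\varphi_0\>+M_T+\text{(negligible)},
\end{equation}
where $M$ is the martingale part of $Y_r(\bX_r)$.

For $\alpha=2$, put $J_r=-\<\mu^N_r,|\nabla\varphi_r|^2\>$. For $\alpha<2$, put
\[
J_r:=\sum_i\int\big(\e^{\ii y_i(z)}-1-\ii y_i(z)\big)\,\nu(\dif z),\qquad
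y_i(z):=\frac{\varphi_r(X^i_r+z)-\varphi_r(X^i_r)}{\sqrt N}.
\]
In both cases $J_r=-\<\mu^N_r,\|D\varphi_r\|^2\>+O(N^{-1/2})$, and $\exp(\ii M_t-\int_0^tJ_r\,\dif r)$ is a bounded martingale. Thus
\[
\mE\exp\Big(\ii\<\xi^N_0,\varphi_0\>+\ii M_T-\int_0^TJ_r\,\dif r\Big)=\mE\e^{\ii\<\xi^N_0,\varphi_0\>}=\e^{-{\rm Var}_{\rho_0}(\varphi_0)/2}+O(N^{-1/2}).
\]
Theorem \ref{thm:PC}\,{\bf i)} and Chebyshev's inequality under $\pi_r$ give $\mE|J_r+\<\rho_r,\|D\varphi_r\|^2\>|\lesssim N^{-c}$. We may therefore replace $J_r$ by $-\<\rho_r,\|D\varphi_r\|^2\>$ in the last display, at a cost $O(N^{-c})$. Together with \eqref{mart}, this proves the theorem.
\end{proof}

\subsection{Strong propagation of chaos}

In this subsection $\alpha<2$, $\gamma\le1$ and $\eps=0$. For SQG, the force on one particle is not integrable under $\pi_t$. We remove its singular part by following the center of mass of a close pair.

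We use the following consequence of Corollary \ref{cor:add}. Let $G$ be smooth, and suppose that for some $c_1>0$,
\begin{equation}\label{small}
\E_r|G|+\E_r\Big|\sum_i\sL_iG\Big|+\sE_r(G)\lesssim N^{-c_1},\qquad r\le T .
\end{equation}
Then
\begin{equation}\label{ito}
\sup_{t\le T}\Big|G(\bX_t)-\int_0^t\sum_iB_i\cdot\nabla_iG(\bX_r)\,\dif r\Big|\quad\text{is negligible.}
\end{equation}
Indeed, by It\^o's formula the expression inside the absolute value is the sum of $G(\bX_0)$, the time integral of $\sum_i\sL_iG$, and a martingale with bracket $2\int\sum_i\|D_iG\|^2\dif r$. The first term is negligible by Markov's inequality. The time integral of $|\sum_i\sL_iG|$ and the bracket are negligible by Corollary \ref{cor:add}. Lenglart's inequality \cite[Lemma I.3.30]{JS03} then controls the martingale.

\begin{lemma}\label{lem:sep}
Let $\gamma=1$ and $\lambda=N^{10/(2-\alpha)}$. With probability at least $1-CN^{-c}$, we have $|X^i_t-X^j_t|\gtrsim1/\lambda$ for all $i\ne j$ and all $t\le T$.
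\end{lemma}

\begin{proof}
Let $G=\Theta(H/\lambda)$, with $\Theta$ and $H$ as in Section \ref{S4}. Then $\sum_iB_i\cdot\nabla_iG=0$. Where $H\le\lambda$, all distances are $\gtrsim1/\lambda$. Hence $|\nabla_iG|\lesssim N\lambda$ and $|\nabla_i^2G|\lesssim N^2\lambda^2$.

If $G(\x)\ne0$, then some pair is at distance $\lesssim N^2/\lambda$. This has $\pi_r$-probability $\lesssim N^6\lambda^{-2}$, also after one particle is shifted by a fixed vector. Writing $\sL_i$ with symmetric second differences, we bound the left side of \eqref{small} by a constant times
\[
N^7\lambda^{-2}\Big(1+\int\big(1\wedge N^2\lambda^2|z|^2\big)\,\nu(\dif z)\Big)\lesssim N^9\lambda^{\alpha-2}=N^{-1}.
\]
By \eqref{ito}, $\sup_{t\le T}G(\bX_t)$ is negligible. So $H(\bX_t)<\lambda$ on $[0,T]$ with the stated probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SPC}]
By symmetry we take $i=1$. Put
\[
R_t:=\int_0^t\big(B_1(\bX_r)-u_r(X^1_r)\big)\,\dif r .
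\]
Since $u$ is Lipschitz and the torus is bounded,
\[
{\rm dist}(X^1_t,\bar X^1_t)\lesssim|R_t|\wedge1+\int_0^t{\rm dist}(X^1_r,\bar X^1_r)\,\dif r .
\]
By Gronwall's inequality, it suffices to show that $R_t$ is negligible, uniformly in $t\le T$. Choose
\[
\ell=N^{-p},\qquad\max\Big\{\frac12,\frac1{3-\alpha}\Big\}<p<\frac1{2-\alpha}.
\]

\medskip\noindent
{\bf (Step 1) The corrector.} Let $\chi$ be smooth and even, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Put
\[
h(x):=-\tfrac12x\,\chi(x/\ell),\qquad G(\x):=\sum_{j\ge2}h(x_1-x_j).
\]
By scaling, $\|h\|_1\lesssim\ell^3$, $\|\sL h\|_1\lesssim\ell^{3-\alpha}$ and $\int\|Dh\|^2\lesssim\ell^{4-\alpha}$. Given $x_1$, the vector $D_1G$ is a sum of independent terms with mean $D(h*\rho_r)(x_1)=O(\ell^3)$. Hence
\[
\E_r|G|+\E_r\Big|\sum_i\sL_iG\Big|+\sE_r(G)\lesssim N\ell^{3-\alpha}+(N\ell^3)^2 .
\]
So \eqref{small} holds. Also, $G(\bX_t)$ is negligible by Corollary \ref{cor:ev}. By \eqref{ito}, the integral $\int_0^t\sum_iB_i\cdot\nabla_iG(\bX_r)\,\dif r$ is negligible, and we may add it to $R_t$.

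Since $K$ is odd,
\[
B_1+\sum_iB_i\cdot\nabla_iG=\frac1N\sum_{j\ge2}\tilde K(x_1-x_j)+Z,\qquad\tilde K:=(I+2\nabla h)K,
\]
where
\[
Z:=\frac1N\sum_{j\ge2}\sum_{l\ne1,j}\nabla h(x_1-x_j)\big(K(x_1-x_l)-K(x_j-x_l)\big).
\]

\medskip\noindent
{\bf (Step 2) The two-body term.} The kernel $\tilde K$ is odd, vanishes for $|x|\le\ell/2$, equals $K$ for $|x|\ge\ell$, and satisfies $|\tilde K|\lesssim|x|^{-2}$. Oddness gives $\|\tilde K*\rho_r-u_r\|_\infty\lesssim\ell$. So, up to an error $O(\ell+1/N)$, we must treat
\[
b_r(\x):=\frac1N\sum_{j\ge2}\big(\tilde K(x_1-x_j)-\tilde K*\rho_r(x_1)\big).
\]
Let $q=4/(2+\alpha)\in(1,2)$, so that $\|\tilde K\|_q\lesssim\ell^{\alpha/2-1}$. The $j$-th summand, multiplied by $\rho_r(x_j)$, has zero integral in $x_j$. We apply in that variable the Sobolev--Poincar\'e inequality
\[
\Big\|\varphi-\int\varphi\Big\|_{q/(q-1)}\lesssim\|D\varphi\|_{L^2(\mT^2;\HH)} .
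\]
For every smooth $G'$ this gives
\[
|\E_r[b_rG']|\lesssim\frac{\ell^{\alpha/2-1}}N\sum_{j\ge2}\big(\E_r\|D_jG'\|^2\big)^{1/2}\le N^{-1/2}\ell^{\alpha/2-1}\,\sE_r(G')^{1/2}.
\]
The prefactor is a negative power of $N$, because $p<1/(2-\alpha)$. By Corollary \ref{cor:add}, $\int_0^tb_r(\bX_r)\,\dif r$ is negligible.

\medskip\noindent
{\bf (Step 3) The three-body term.} If $\gamma<1$, let $k_0(x)=|x|^{-1-\gamma}$. If $\gamma=1$, let $k_0(x)=|x|^{-2}\wedge\lambda^2$, with $\lambda$ as in Lemma \ref{lem:sep}. Put
\[
\bar Z:=\frac1N\sum_{j\ge2}\sum_{l\ne1,j}\1_{\{|x_1-x_j|<\ell\}}\big(k_0(x_1-x_l)+k_0(x_j-x_l)\big).
\]
Then $|Z|\lesssim\bar Z$ along the trajectory. This holds almost surely if $\gamma<1$, and on the event of Lemma \ref{lem:sep} if $\gamma=1$. The function $\bar Z$ is nonnegative and lower semicontinuous, and $\E_r\bar Z\lesssim N\ell^2\log N$. Since $p>1/2$, Corollary \ref{cor:add} shows that its time integral is negligible.

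The three steps show that $R_t$ is negligible, uniformly in $t\le T$. This completes the proof.
\end{proof}

\end{document}
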